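\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exs}[thm]{Examples}

\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sm}{\wedge}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Nonrealization results via the smash square]{Topological nonrealization results via the diagonal of the smash square}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Theorems of Schwartz and Kuhn say that the module $\Sigma^n M\otimes\Phi(k,k+2)$ over the Steenrod algebra is not the mod 2 cohomology of a space $X$ once $k$ is large. Their proofs study $\Omega^nX$ with spectral sequences. We give a short proof that uses instead the long exact sequence of the pair $(S^{n-1}\times_{\Z/2}(X\sm X),\,\R P^{n-1}\times X)$. It halves Kuhn's bounds for every $n>0$. In the elementary case $n=0$, we show by example that Kuhn's argument needs an extra hypothesis, and we prove his bound only under such a hypothesis.
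\end{abstract}

\maketitle

\section{Introduction and main results} \label{introduction}

This note concerns modules over the mod 2 Steenrod algebra $\A$ that consist of three widely separated layers, joined by Steenrod squares. My aim is to explain, with as little machinery as possible, why no space has such a module as its cohomology.

L.~Schwartz \cite{schwartz} proved a theorem of this kind in order to settle a conjecture of N.~Kuhn \cite{k1}. Given a hypothetical space $X$, he passes to $\Omega^nX$ by $n$ applications of the Eilenberg--Moore spectral sequence. There he finds a class on which $Sq^{2^k}Sq^{2^k}$ is nonzero because of cup products, and yet is zero because of an Adem relation and the distance between the layers.

Kuhn \cite{k2} reached the same contradiction, with better bounds, using the spectral sequence of the Goodwillie tower of $\Sigma^\infty\Omega^nX$. His proof needs the multiplicative structure of the tower, the cohomology of its fibers with their Nishida relations, and control of the differentials. The last point was completed in \cite{k3}.

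Here I keep Schwartz's contradiction, but find it in a smaller place: the smash square of $X$, taken relative to its diagonal. The resulting proof
\begin{itemize}
\item uses no loopspaces, spectral sequences, or Nishida relations,
\item needs from topology only the transfer of a double cover and Steenrod's construction of the squares, and
\item improves Kuhn's bounds by a factor of two when $n>0$.
\end{itemize}

Recall that an $\A$--module is \emph{unstable} if $Sq^iy=0$ whenever $i>|y|$. Write $H^*(\R P^\infty;\Z/2)=\Z/2[t]$, and let $\Phi(k,l)$ be its subquotient spanned by $t^{2^k},t^{2^{k+1}},\dots,t^{2^l}$. The only nonzero squares of positive degree on this basis are $Sq^{2^i}t^{2^i}=t^{2^{i+1}}$, for $k\leq i<l$.

\begin{thm} \label{main theorem}
Let $M$ be an unstable $\A$--module that vanishes outside the degrees $[c,e]$, where $c\geq 0$. Assume that $\Sigma^{-1}M$ is not unstable, and choose $x\in M$, of degree $d$, with $Sq^dx\neq0$. Let $X$ be a space with $\tilde H^*(X;\Z/2)\simeq\Sigma^nM\otimes\Phi(k,k+2)$.

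\medskip
\noindent{\bf (a)} If $n=0$, then $2^k\leq e-c$ or $2^k<2d$.

\medskip
\noindent{\bf (b)} If $n>0$, then $2^k\leq 2e-c+n$. If also all cup products in $\tilde H^*(X;\Z/2)$ vanish, then $2^k\leq 2e-c+n-1$.
\end{thm}

Part (b) is the substantial one. It implies \cite[Thm.~1.1(b)]{k2}, where the two bounds are $4e-2c+2n$ and $4e-2c+2n-2$.

Part (a) falls short of the statement of \cite[Thm.~1.1(a)]{k2}, which omits the alternative $2^k<2d$. The proof given there claims that $M\otimes\Phi(k,k+2)$ has no unstable algebra structure when $2^k>e-c$. It drops some terms of the Cartan formula, which vanish if $2^k\geq2d$ but not in general. In fact the claim is false, as we show in \S\ref{example section}. Thus (a) contains all that this argument establishes. I neither prove nor disprove the statement about spaces in the remaining range $e-c<2^k<2d$. Since $c\leq d$ and $2d\leq e$, that range is empty if $c\leq2$ or if $d$ is a power of 2.

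\begin{exs}
Take $M=\Z/2$ in degree 0. The theorem says that $\Sigma^n\Phi(k,k+2)$ is realizable only if $2^k\leq n$, and that equality forces a nonzero cup product.

Equality occurs for $(n,k)=(1,0)$, with $X=SU(3)/SO(3)$, and for $(n,k)=(2,1)$, with a space due to B.~Gray \cite[Examples 1.2]{k2}. The suspensions of these spaces attain the second bound in (b).

When $(n,k)=(2,1)$, the classes lie in degrees 4, 6, and 10, so the product of the first two must be the third. This is \cite[Prop.~6.1]{k2}, which is proved there by a separate calculation.
\end{exs}

\begin{rems}
{\bf (a)} The plan of evaluating $Sq^{2^k}Sq^{2^k}$ in two ways is Schwartz's, as is Lemma~\ref{adem lemma}. That the calculation is quadratic in $X$ is visible in Kuhn's proof, which takes place in the part of $H^*(\Omega^nX)$ coming from the second stage of the tower. Our classes $\tilde P(a)$ and $\tau(a\otimes b)$ play the roles of his $\delta$ and $\alpha\cup\beta$. The extension formed by the first two columns of these spectral sequences is studied further in \cite{cgps,powell}.

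{\bf (b)} Our substitute for the Restriction axiom in $H^*(\Omega^nX)$ is Proposition~\ref{K prop}(ii). It is a form of the classical description of Steenrod squares through the symmetric square and its diagonal, which goes back to Thom and Bott; see \cite{bott,nakaoka}. We include a proof.

{\bf (c)} Kuhn's method is carried to odd primes in \cite{bhrs}. Gaudens and Schwartz \cite{gs} prove the conjecture of \cite{k1} by a different method, which does not address finite modules. The deduction of that conjecture in \cite[Appendix B]{k2} needs only some bound on $k$, so Theorem~\ref{main theorem} suffices for it.
\end{rems}

\begin{notation}
Coefficients are always $\Z/2$. We may assume that $X$ is a based CW complex, and we put $H=\tilde H^*(X)$. The group $G=\Z/2$ acts on $X\sm X$ by the switch map $T$, and we identify $X$ with the fixed set by the diagonal $\Delta$.

We write $H\otimes H$ for $\tilde H^*(X\sm X)$. No finite type hypothesis is needed: in general, $H\otimes H$ and its summands are to be read as spaces of bilinear forms on homology.
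\end{notation}

In \S\ref{square section} we attach a module $K$ to the pair $(X\sm X,X)$. Theorem~\ref{main theorem} is proved in \S\ref{main theorem proof} by counting degrees in $K$. The example in \S\ref{example section} is not used in the proof.

\section{The smash square relative to its diagonal} \label{square section}

\subsection{Classical facts}

Let $G$ act antipodally on spheres. For a pair $(Y,Z)$ of $G$--spaces and $1\leq r\leq\infty$, put
$$H_r^*(Y,Z)=H^*(S^{r-1}\times_GY,\;S^{r-1}\times_GZ),\qquad \tilde H_r^*(Y)=H_r^*(Y,*).$$
These are modules over $\A$ and over $H^*(\R P^{r-1})=\Z/2[w]/(w^r)$, and the two actions are related by the Cartan formula. Inclusions of spheres induce restriction maps that lower $r$. The restriction to $H_1^*=H^*$ is denoted $\rho$; it kills multiples of $w$. As $G$ acts trivially on $X$, we have $\tilde H_r^*(X)=H[w]/(w^r)$.

We quote two standard facts.

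\medskip
\noindent{\bf The transfer} (\cite[\S4.3]{hausmann}, \cite[Ch.~4]{adams}). The double cover $p:S^\infty\times Y\ra S^\infty\times_GY$ gives a natural exact sequence of singular cochain complexes
\begin{equation} \label{transfer sequence}
0\ra C^*(S^\infty\times_GY)\xra{p^*}C^*(S^\infty\times Y)\xra{\tr}C^*(S^\infty\times_GY)\ra0,
\end{equation}
and likewise for pairs. Its connecting homomorphism is multiplication by $w$. The induced map $\tr:H^*(Y,Z)\ra H^*_\infty(Y,Z)$ is $\A$--linear, and
$$\tr\circ T=\tr,\qquad w\cdot\tr=0,\qquad \rho\circ\tr=1+T.$$

\medskip
\noindent{\bf Steenrod's construction} (\cite[Ch.~VII]{se}, \cite[\S4.L]{hatcher}). Each homogeneous $y\in H$ determines a class $P(y)\in\tilde H_\infty^{2|y|}(X\sm X)$ with
\begin{equation} \label{steenrod}
\rho P(y)=y\otimes y,\qquad \Delta^*P(y)=\sum_i w^{|y|-i}Sq^iy.
\end{equation}

\medskip
The next lemma is also well known. For $1\leq n<\infty$, collapsing the part of $S^{n-1}_+\sm_GY$ that lies over $\R P^{n-2}$ gives a natural map $\kappa:S^{n-1}_+\sm_GY\ra\Sigma^{n-1}Y$.

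\begin{lem} \label{span lemma}
{\rm (i)} $\tilde H^*_\infty(X\sm X)$ is generated over $\Z/2[w]$ by the classes $P(y)$ and $\tr(z)$, with $y\in H$ and $z\in H\otimes H$.

{\rm (ii)} $\tilde H_n^*(X\sm X)$ is the sum of the image of $\tilde H^*_\infty(X\sm X)$ and the image of $\kappa^*$.
\end{lem}

\begin{proof}
(i) For any class $v$, the tensor $\rho(v)$ is symmetric, so it has the form $y\otimes y+(1+T)z$. By \eqref{transfer sequence}, $v+P(y)+\tr(z)$ is then divisible by $w$. Now induct on the degree.

(ii) The reduced cellular chain complex $C$ of $X$ is the direct sum of $\tilde H_*(X)$ and an acyclic complex. So $C\otimes C$ is, equivariantly, the direct sum of $\tilde H_*(X)^{\otimes2}$ and an acyclic complex. Give $S^{r-1}$ its usual free orbit of cells in each dimension less than $r$. It follows that $\tilde H^*_r(X\sm X)$ is the cohomology of the complex
$$H\otimes H\xra{1+T}H\otimes H\xra{1+T}\cdots$$
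with $r$ terms, compatibly as $r$ varies. For $r=n$, the last term gives the image of $\kappa^*$. A cocycle in any earlier term remains a cocycle for $r=\infty$.
\end{proof}

\subsection{The transfer of a relative class}

Let $\delta$ be the coboundary in the long exact sequence
\begin{equation} \label{les}
\tilde H_r^{*-1}(X)\xra{\delta}H_r^*(X\sm X,X)\ra\tilde H^*_r(X\sm X)\xra{\Delta^*}\tilde H_r^*(X).
\end{equation}
All these maps commute with $w$ and with restriction.

\begin{lem} \label{transfer lemma}
Suppose that $\zeta\in H^*(X\sm X,X)$ and $\gamma\in\tilde H^*_\infty(X\sm X)$ have the same image in $H\otimes H$. Then $\Delta^*\gamma\in H[w]$ is divisible by $w$, and
$$\tr(\zeta)=\delta(w^{-1}\Delta^*\gamma).$$
\end{lem}

\begin{proof}
Work with cochains that vanish over the basepoint, write $\partial$ for their differential, and regard $\zeta$ and $\gamma$ as cocycles. By hypothesis there is a cochain $\eta$ on $S^\infty\times(X\sm X)$ with
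$$\partial\eta=\zeta+p^*\gamma.$$
Applying $\tr$ gives $\partial\tr\eta=\tr\zeta$, which vanishes on the diagonal. Hence $v=\Delta^*\tr\eta=\tr\Delta^*\eta$ is a cocycle, and $\delta[v]=[\tr\zeta]$.

Applying $\Delta^*$ instead gives $\partial\Delta^*\eta=p^*\Delta^*\gamma$. This says that the connecting homomorphism of \eqref{transfer sequence}, for $Y=X$, takes $[v]$ to $[\Delta^*\gamma]$. So $w[v]=[\Delta^*\gamma]$, and this determines $[v]$ in $H[w]$.
\end{proof}

\subsection{The module $K$}

Now fix $n\geq1$, and assume that $\Sigma^{-n}H$ is unstable and that cup products in $H$ vanish. Let
$$K\subset H_n^*(X\sm X,X)$$
consist of the classes whose image in $\tilde H_n^*(X\sm X)$ is restricted from $\tilde H_\infty^*(X\sm X)$. It is a submodule over both $\A$ and $\Z/2[w]/(w^n)$. We again write $\rho:K\ra H\otimes H$ for the $\A$--linear map given by restriction to $X\sm X$.

\begin{prop} \label{K prop}
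The map $\delta:H[w]/(w^n)\ra K$ is injective. There are an $\A$--linear map $\tau:H\otimes H\ra K$ of degree $0$, and classes $\tilde P(y)\in K^{2|y|}$ with $\rho\tilde P(y)=y\otimes y$, such that the following hold.

\medskip
\noindent{\rm (i)} $\tau T=\tau$, \ $w\tau=0$, \ and \ $\rho\tau=1+T$.

\medskip
\noindent{\rm (ii)} $\tau(y\otimes y)=\delta(w^{n-1}Sq^{|y|-n}y)$.

\medskip
\noindent{\rm (iii)} $K$ is generated over $\Z/2[w]$ by $\delta(H)$, $\tau(H\otimes H)$, and the $\tilde P(y)$.
\end{prop}

\begin{proof}
As $\Sigma^{-n}H$ is unstable, \eqref{steenrod} gives
\begin{equation} \label{leading term}
\Delta^*P(y)\equiv w^nSq^{|y|-n}y \pmod{w^{n+1}}.
\end{equation}
As cup products vanish, $\Delta^*:H\otimes H\ra H$ is zero. By naturality, $\Delta^*$ therefore kills the images of $\tr$ and of $\kappa^*$. By Lemma~\ref{span lemma}, the map $\Delta^*$ in \eqref{les} is thus zero for $r=n$. So $\delta$ is injective, and the restriction of each $P(y)$ has a lift $\tilde P(y)\in K$.

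Similarly, each $z\in H\otimes H$ has a lift $\zeta\in H^*(X\sm X,X)$. Define $\tau(z)\in K$ to be the restriction of $\tr(\zeta)$ to $H_n^*(X\sm X,X)$. Lemma~\ref{transfer lemma}, with $\gamma=0$, shows that this does not depend on the lift. Hence $\tau$ inherits $\A$--linearity and (i) from the transfer.

For (ii), apply Lemma~\ref{transfer lemma} with $\gamma=P(y)$, and use \eqref{leading term}. Statement (iii) follows from Lemma~\ref{span lemma}(i) and the exactness of \eqref{les}.
\end{proof}

\section{Proof of Theorem \ref{main theorem}} \label{main theorem proof}

Put $q=2^k$, and note that $0\leq c\leq d\leq 2d\leq e$. In both parts we may assume that $q>e-c$. Then $H=M_0\oplus M_1\oplus M_2$, where the layers $M_j=\Sigma^nM\otimes t^{2^jq}$ lie in the disjoint ranges of degrees
$$[\,n+2^jq+c,\;n+2^jq+e\,].$$
For $i<q$, the operation $Sq^i$ preserves each layer and acts on it through $M$. The same is true of $Sq^q$ on $M_1$.

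Let $a\in M_0$ and $b\in M_1$ be the copies of $x$. Then
\begin{equation} \label{a and b}
Sq^qa=b,\qquad Sq^{|b|-n}b=Sq^{2q+d}b\neq0,
\end{equation}
the last class being the copy of $Sq^dx$ in $M_2$.

We first prove (a), following Kuhn but keeping every term of the Cartan formula. Let $n=0$, and suppose that $q\geq2d$. Since $e<q+c$, both $3q+d$ and $3q+2d$ lie strictly between $2q+e$ and $4q+c$, so $H$ is zero in these two degrees. In particular $a\cup b=0$, and so
$$0=Sq^q(a\cup b)=b^2+\sum_{i<q}Sq^ia\cup Sq^{q-i}b.$$
As $M$ is unstable, a term of the sum vanishes unless $i\leq d$ and $q-i\leq d$. This forces $q=2d$ and $i=d$. In that case $Sq^db=Sq^{q+d}a=a^2$, so the term is $(Sq^da\cup a)\cup a$. It vanishes too, because $Sq^da\cup a$ has degree $3q+d$. Thus $Sq^{|b|}b=b^2=0$, contradicting \eqref{a and b}.

We turn to (b). The first bound follows from the second, applied to $\Sigma X$. So let $n\geq1$, assume that cup products vanish, and suppose for a contradiction that
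\begin{equation} \label{constraint}
q\geq 2e-c+n.
\end{equation}

Put $m=2(n+q+e)$, so that $M_0\otimes M_0$ lies in degrees at most $m$. Define
$$U\subset V\subset K$$
to be the $\Z/2[w]$--submodules generated by the elements of degree at most $m$ and at most $m+q$, respectively. Let $\pi:K\ra M_0\otimes M_1$ be $\rho$ followed by the projection. By Proposition~\ref{K prop}(i), $\pi\tau$ is the identity on $M_0\otimes M_1$.

\begin{lem} \label{UV lemma}
$V=U+\tau(M_0\otimes M_1)$ and $U=V\cap\ker\pi$. Moreover, $V$ is zero in degrees greater than $m+q$.
\end{lem}

\begin{proof}
Sort the generators in Proposition~\ref{K prop}(iii) by degree.
\begin{itemize}
\item $\delta(M_0)$, $\delta(M_1)$, $\tau(M_0\otimes M_0)$, and $\tilde P(M_0)$ lie in degrees at most $m$.
\item $\tau(M_0\otimes M_1)=\tau(M_1\otimes M_0)$ lies in degrees at most $m+q$.
\item The others lie in degrees at least $n+4q+c+1$, the lower bound for $\delta(M_2)$. By \eqref{constraint}, this exceeds $m+q$.
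\end{itemize}
Since $w\tau=0$, the first equation follows.

By \eqref{constraint} again, $M_0\otimes M_1$ lies in degrees at least $2n+3q+2c>m$. As $\rho$ kills multiples of $w$, we get $\pi(U)=0$. The second equation now follows from the first.

Finally, $w^n=0$, so $U$ lies in degrees at most $m+n-1<m+q$. The first equation then gives the last statement.
\end{proof}

\begin{lem} \label{action lemma}
$Sq^qU\subset V$. For $i<q$, the operation $Sq^i$ preserves both $U$ and $V$.
\end{lem}

\begin{proof}
The Cartan formula gives $Sq^i(w^jv)=\sum_l\binom jl w^{j+l}Sq^{i-l}v$. Taking $|v|\leq m$, we see that $Sq^iU\subset V$ for all $i\leq q$.

If $i<q$, then $Sq^i$ preserves each summand $M_j\otimes M_l$ of $H\otimes H$. So it commutes with $\pi$ and preserves $\tau(M_0\otimes M_1)$. By Lemma~\ref{UV lemma}, it preserves $U$, and hence also $V$.
\end{proof}

\begin{lem}[{\cite[Lemma 2.6]{schwartz}}] \label{adem lemma}
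$Sq^qSq^q$ is a sum of monomials in $Sq^1,\dots,Sq^q$, each containing $Sq^q$ at most once.
\end{lem}

\begin{proof}
The Adem relation writes $Sq^qSq^q$ as a sum of terms $Sq^{2q-j}Sq^j$ with $0<j\leq q/2$, since the coefficient for $j=0$ is $\binom{q-1}{q}=0$. Expand each $Sq^{2q-j}$ in the generators $Sq^{2^i}$ of $\A$. Its degree is less than $2q$, so no monomial contains a generator above $Sq^q$, or contains $Sq^q$ twice.
\end{proof}

The last two lemmas combine to give the following.

\begin{cor} \label{adem cor}
$Sq^qSq^qU\subset V$.
\end{cor}

We can now finish the proof. Let $u=\tilde P(a)\in U$. Then $Sq^qu\in V$, and $\pi(Sq^qu)$ is the component of $Sq^q(a\otimes a)$ in $M_0\otimes M_1$, namely $a\otimes b$. By Lemma~\ref{UV lemma},
$$\tau(a\otimes b)\in Sq^qu+U.$$
By Corollary~\ref{adem cor} and Lemma~\ref{action lemma}, it follows that $\tau(Sq^q(a\otimes b))\in V$. Now $Sq^q(a\otimes b)\equiv b\otimes b$ modulo $M_0\otimes M_1$, so $\tau(b\otimes b)\in V$. This class has degree $2n+4q+2d>m+q$, and is therefore zero. But Proposition~\ref{K prop} and \eqref{a and b} give
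$$\tau(b\otimes b)=\delta(w^{n-1}Sq^{|b|-n}b)\neq0.$$
This contradiction proves Theorem~\ref{main theorem}(b). \qed

\section{An unstable algebra with $2^k>e-c$} \label{example section}

Let $M=\Phi(0,1)\otimes\Phi(1,2)=\tilde H^*(\R P^2\sm\mathbb CP^2)$. It has one class in each degree from 3 to 6, and $Sq^3$ is nonzero on the bottom class. So $c=d=3$ and $e=6$, and for $k=2$ we have $e-c<2^k<2d$.

\begin{prop}
With a unit adjoined, $M\otimes\Phi(2,4)$ admits the structure of an unstable algebra.
\end{prop}

\begin{proof}
The module has one basis element $v_i$ in each degree $i$ with $7\leq i\leq14$ or $19\leq i\leq22$. Define a commutative product by
$$v_7^2=v_{14},\qquad v_7v_{13}=v_9v_{11}=v_{20},\qquad v_{11}^2=v_9v_{13}=v_{22},$$
with all other products of basis elements zero. All triple products vanish, so the product is associative. The only nonzero classes $Sq^iv_i$ are $Sq^7v_7=v_{14}$ and $Sq^{11}v_{11}=v_{22}$, so $Sq^iv_i=v_i^2$ for all $i$.

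It remains to check that the total square $Sq$ is multiplicative. The $v_i$ with $i\notin\{7,9,11,13\}$ span an $\A$--submodule $I$ whose products with all basis elements are zero. Modulo $I$,
\begin{align*}
Sq\,v_7&\equiv v_7+v_9+v_{11}+v_{13}, & Sq\,v_9&\equiv v_9+v_{13},\\
Sq\,v_{11}&\equiv v_{11}+v_{13}, & Sq\,v_{13}&\equiv v_{13}.
\end{align*}
The products $Sq\,v_i\cdot Sq\,v_j$, for $i\leq j$, are therefore as follows.
$$
\begin{array}{c|cccc}
i\backslash j&7&9&11&13\\ \hline
7&v_{14}+v_{22}&0&0&v_{20}+v_{22}\\
9&&0&v_{20}+v_{22}&v_{22}\\
11&&&v_{22}&0\\
13&&&&0
\end{array}
$$
Each entry equals $Sq(v_iv_j)$, because $Sq\,v_{14}=v_{14}+v_{22}$, $Sq\,v_{20}=v_{20}+v_{22}$, and $Sq\,v_{22}=v_{22}$.
\end{proof}

Here $a=v_7$ and $b=v_{11}$. In the expansion of $Sq^4(ab)$, the term $b^2$ is cancelled by $Sq^2a\cdot Sq^2b$. I make no claim that this algebra is the cohomology of a space.

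\end{document}
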